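\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fbar}{\bar{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Av}{\mathsf{A}}
\DeclareMathOperator{\Gen}{Gen}

\title[Generic points and loosely Kronecker systems]{On generic points and topological models of zero entropy loosely Bernoulli systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Ramos and Kwietniak characterised zero entropy loosely Bernoulli (loosely Kronecker) measures, and the topological models of such measures, by the vanishing of the Feldman-Katok pseudometric. We give a short proof of both characterisations. It rests on one inequality, which bounds the asymptotic distance between any two generic points by the mean distance between orbit segments of any fixed length. Like the original proof, ours uses Katok's criterion. An appendix derives that criterion from textbook facts.
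\end{abstract}

\maketitle

\section{Introduction}

A dynamical system can be studied up to measure-theoretic isomorphism or up to topological conjugacy. The Jewett-Krieger theorem links the two points of view: each ergodic measure-preserving system (MPS) is isomorphic to a uniquely ergodic topological dynamical system (TDS), called its \emph{topological model}. Models of the same MPS may have very different topological dynamics. It is therefore unusual to be able to recognise all models of a class of MPSs by a topological property.

One class for which this can be done comes from the theory of Kakutani equivalence, developed by Feldman \cite{Fel}, Katok \cite{Kat}, and Ornstein, Rudolph and Weiss \cite{ORW}. The systems Kakutani equivalent to an ergodic group rotation are the loosely Bernoulli systems of zero entropy, also called \emph{loosely Kronecker}. Katok's criterion describes them as those whose long names are typically close to each other in the edit distance $\fbar_n$. Kwietniak and {\L}\k{a}cka \cite{KL} adapted the edit distance to orbits in a metric space and obtained the \emph{Feldman-Katok pseudometric} $\rho_{FK}$. Garc\'ia-Ramos and Kwietniak then proved the following result \cite[Theorem 1.1]{GK}.

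\begin{theorem}[Theorems \ref{thm:LK} and \ref{thm:TLK} combined]\label{thm:main}
Let $(X,T)$ be a TDS.
\begin{enumerate}
\item An ergodic invariant measure $\mu$ gives a loosely Kronecker MPS $(X,\mu,T)$ if and only if $\rho_{FK}$ vanishes on $M\times M$ for some Borel set $M$ with $\mu(M)=1$.
\item The system $(X,T)$ is a topological model of a loosely Kronecker MPS if and only if $\rho_{FK}$ vanishes on $X\times X$.
\end{enumerate}
\end{theorem}

Our aim is to give a simple proof of this theorem. Let $\fbar_{n,\delta}(x,y)$ be the proportion of terms that are lost when the first $n$ iterates of $x$ and $y$ are matched, in order, with precision $\delta$. We show that all points $x,y$ generic for an invariant measure $\mu$ satisfy
\begin{equation}\label{eq:key}
\limsup_{N\to\infty}\fbar_{N,2\delta}(x,y)\le 2\iint \fbar_{n,\delta}\,d\mu\,d\mu
\qquad\text{for all }n\ge1,\ \delta>0.
\end{equation}
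For a loosely Kronecker measure, Katok's criterion makes the right-hand side tend to $0$. So in part (1) we can take $M$ to be the set of generic points, and in a uniquely ergodic system this set is $X$. The two converse implications need one counting estimate each.

\subsection{Related results}
In \cite{GK} the two forward implications have separate proofs. For part (1), the authors establish a dichotomy between measure-theoretic FK-continuity and FK-sensitivity. They then represent the system as the map induced by a rotation on a set of nearly full measure, and transfer matches through the isomorphism using Lusin's theorem. For part (2), they construct a partition with null boundaries and select disjoint good blocks along each orbit. The converse in part (1) uses Egorov's theorem twice, together with an approximation lemma from \cite{KL}. Cai and Li \cite[Section 4]{CL} gave another proof of part (1), through FK-equicontinuity and a topological form of Katok's criterion. Trilles \cite{Tri} extended both parts to flows.

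Here \eqref{eq:key} replaces both forward arguments. Upper semicontinuity makes special partitions unnecessary, and averaging replaces the selection of blocks. Stating Katok's criterion as an integral removes Egorov's theorem and the approximation lemma from the converse. We need no notion of FK-continuity or FK-sensitivity, and we quote no lemma from \cite{GK}, \cite{CL} or \cite{KL}.

Several ingredients are borrowed. Concatenating matches of blocks along generic orbits, and shrinking the atoms of a partition to compact sets, are ideas used in \cite{GK}. The composition of matches and the fact that $\rho_{FK}$ controls Birkhoff averages go back to \cite{KL}. Averaging over the starting position of the blocks is a standard device in subadditive ergodic theory; compare \cite{Fur}. For symbolic systems, Bucki, Kupsa and Kwietniak \cite{BKK} recently used the subadditivity of the edit distance and the concentration of loosely Kronecker names to compare several $\fbar$-distances between measures.

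\subsection{Organisation of the paper}
Section \ref{sec:basic} fixes the terminology and states Katok's criterion. We prove \eqref{eq:key} in Section \ref{sec:generic}, and deduce the two parts of Theorem \ref{thm:main} in Sections \ref{sec:LK} and \ref{sec:TLK}. The appendix proves Katok's criterion. A reader who accepts this published theorem, as is done in \cite{GK} and \cite{CL}, can skip it.

\section{Basic definitions and notation}\label{sec:basic}

\subsection{Topological dynamics}
A \textbf{TDS} $(X,T)$ consists of a compact metric space $(X,d)$ and a continuous map $T\colon X\to X$, which need not be invertible. Measures on $X$ are Borel probability measures, completed when necessary. For a function $g$ on $X$ we write $\Av_ng=\frac1n\sum_{j=0}^{n-1}g\circ T^j$. A point $x$ is \textbf{generic} for an invariant measure $\mu$ if $\Av_ng(x)\to\int g\,d\mu$ for all continuous $g$. We denote the set of these points by $\Gen(\mu)$. We use three standard facts. For the first two see \cite[Chapter 6]{Wal}; the third is the portmanteau theorem.
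\begin{itemize}
\item[(G1)] If $\mu$ is ergodic, then $\Gen(\mu)$ is a Borel set of full measure.
\item[(G2)] The measure $\mu$ is the only invariant measure if and only if $\Gen(\mu)=X$.
\item[(G3)] If $x\in\Gen(\mu)$ and $g$ is bounded and upper semicontinuous, then $\limsup_n\Av_ng(x)\le\int g\,d\mu$.
\end{itemize}

\subsection{Ergodic theory}
An \textbf{MPS} $(X,\mu,T)$ is a measure-preserving map of a Lebesgue probability space. For a set $A$ of positive measure, $T_A$ denotes the first return map and $\mu_A$ the normalised restriction of $\mu$. An ergodic MPS is \textbf{loosely Kronecker} if it is Kakutani equivalent to an ergodic rotation $(G,\nu,S)$ of a compact metrisable abelian group with Haar measure $\nu$. This means that $(A,\mu_A,T_A)$ and $(A',\nu_{A'},S_{A'})$ are isomorphic for some sets $A\subset X$ and $A'\subset G$ of positive measure.

The \textbf{edit distance} between words $u,v$ of length $n$ is $\fbar_n(u,v)=1-k/n$, where $k$ is the length of their longest common subsequence. It is a metric. Given a finite measurable partition $\cP$, the \textbf{name} $\cP^n(x)$ is the word listing the atoms that contain $x,Tx,\ldots,T^{n-1}x$. We put $\fbar^{\cP}_n(x,y)=\fbar_n(\cP^n(x),\cP^n(y))$.

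\begin{theorem}[Katok's criterion {\cite[Theorem 4]{Kat}}]\label{thm:katok}
An ergodic MPS $(X,\mu,T)$ is loosely Kronecker if and only if every finite measurable partition $\cP$ satisfies
\begin{equation}\label{eq:K}
\lim_{n\to\infty}\iint\fbar^{\cP}_n\,d\mu\,d\mu=0.\tag{K}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:ball}
The usual form of \eqref{eq:K} is that for each $\eps>0$ and all large $n$, some word $w$ satisfies $\mu\{x:\fbar_n(w,\cP^n(x))<\eps\}\ge1-\eps$. The two forms are equivalent. If such a $w$ exists, the triangle inequality bounds the double integral by $4\eps$. If the double integral is less than $\eps^2$, then Fubini's theorem and Markov's inequality provide such a $w$.
\end{remark}

\subsection{Dynamical pseudometrics}
Let $(X,T)$ be a TDS. An \textbf{$(n,\delta)$-match} of $x$ with $y$ is an increasing bijection $\pi$ between two subsets of $\{0,\ldots,n-1\}$ such that $d(T^ix,T^{\pi(i)}y)<\delta$ whenever $\pi(i)$ is defined. Write $|\pi|$ for the size of its domain, and call $\pi$ \textbf{optimal} if $|\pi|$ is as large as possible. With $\pi$ optimal, we set $\fbar_{n,\delta}(x,y)=1-|\pi|/n$. The \textbf{Feldman-Katok pseudometric} is defined by
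\[
\fbar_\delta(x,y)=\limsup_{n\to\infty}\fbar_{n,\delta}(x,y),\qquad
\rho_{FK}(x,y)=\inf\{\delta>0:\fbar_\delta(x,y)<\delta\}.
\]
Since $\fbar_\delta$ is non-increasing in $\delta$, we have
\begin{equation}\label{eq:zero}
\rho_{FK}(x,y)=0\iff \lim_{n\to\infty}\fbar_{n,\delta}(x,y)=0\ \text{ for every }\delta>0.
\end{equation}

\section{The distance between generic points}\label{sec:generic}

\begin{lemma}\label{lem:basic}
Let $(X,T)$ be a TDS, $x,y,z\in X$, $n,N\ge1$ and $\delta>0$. Then
\begin{enumerate}
\item $\fbar_{n,\delta}$ is upper semicontinuous on $X\times X$,
\item $\fbar_{n,2\delta}(x,y)\le\fbar_{n,\delta}(x,z)+\fbar_{n,\delta}(y,z)$,
\item $\fbar_{N,\delta}(x,y)\le\frac1N\sum_{j=0}^{N-1}\fbar_{n,\delta}(T^jx,T^jy)+\frac{2n}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A match is defined by finitely many strict inequalities, so it remains a match for all nearby pairs.

(2) Take optimal $(n,\delta)$-matches $\pi$ of $x$ with $z$ and $\sigma$ of $y$ with $z$. Their ranges have at least $|\pi|+|\sigma|-n$ common elements. Hence $\sigma^{-1}\circ\pi$ is an $(n,2\delta)$-match of $x$ with $y$ of at least this size.

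(3) Fix $0\le r<n$. The intervals $[j,j+n)\subset[0,N)$ with $j\equiv r\pmod n$ are disjoint and miss fewer than $2n$ integers of $[0,N)$. Using an optimal match on each of them gives
\[
N\fbar_{N,\delta}(x,y)\le 2n+n\sum_{\substack{0\le j<N\\ j\equiv r\ (\mathrm{mod}\ n)}}\fbar_{n,\delta}(T^jx,T^jy).
\]
Average over $r$ and divide by $N$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\mu$ be an invariant measure of a TDS $(X,T)$. Then \eqref{eq:key} holds for all $x,y\in\Gen(\mu)$.
\end{proposition}

\begin{proof}
Fix $z\in X$ and let $g=\fbar_{n,\delta}(\cdot,z)$. Lemma \ref{lem:basic}(3), applied with $2\delta$, and Lemma \ref{lem:basic}(2) give
\[
\fbar_{N,2\delta}(x,y)\le\Av_Ng(x)+\Av_Ng(y)+\frac{2n}{N}.
\]
As $g$ is upper semicontinuous, (G3) yields $\fbar_{2\delta}(x,y)\le2\int\fbar_{n,\delta}(u,z)\,d\mu(u)$. It remains to integrate with respect to $z$.
\end{proof}

\section{Loosely Kronecker systems}\label{sec:LK}

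\begin{theorem}\label{thm:LK}
For an ergodic invariant measure $\mu$ of a TDS $(X,T)$, the following conditions are equivalent:
\begin{enumerate}
\item $(X,\mu,T)$ is loosely Kronecker,
\item $\rho_{FK}(x,y)=0$ for all $x,y\in\Gen(\mu)$,
\item $\rho_{FK}$ vanishes on $M\times M$ for some Borel set $M$ with $\mu(M)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Given $\delta>0$, take any finite Borel partition $\cP$ into sets of diameter less than $\delta$. Then $\fbar_{n,\delta}\le\fbar_n^{\cP}$. By \eqref{eq:K}, the right-hand side of \eqref{eq:key} tends to $0$ as $n\to\infty$. Thus $\fbar_{2\delta}(x,y)=0$ for all $x,y\in\Gen(\mu)$, and $\delta$ was arbitrary.

(2)$\Rightarrow$(3). This follows from (G1).

(3)$\Rightarrow$(1). Fix a finite measurable partition $\cP$ and $\eps>0$. Choose a compact subset of each atom so that the complement $B$ of their union has $\mu(B)<\eps$. These compact sets are disjoint, so there is $\delta>0$ such that any two points outside $B$ at distance less than $\delta$ lie in the same atom. From an optimal $(n,\delta)$-match $\pi$ of $x$ with $y$, discard each $i$ for which $T^ix\in B$ or $T^{\pi(i)}y\in B$. What remains is a common subsequence of $\cP^n(x)$ and $\cP^n(y)$, whence
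\[
\fbar_n^{\cP}(x,y)\le\fbar_{n,\delta}(x,y)+\Av_n\chi_B(x)+\Av_n\chi_B(y).
\]
By \eqref{eq:zero}, the first term on the right tends to $0$ on $M\times M$. Each of the other two has integral $\mu(B)$. Dominated convergence gives $\limsup_n\iint\fbar_n^{\cP}\,d\mu\,d\mu\le2\eps$, which proves \eqref{eq:K}.
\end{proof}

\section{Topological loosely Kronecker systems}\label{sec:TLK}

Being loosely Kronecker is an isomorphism invariant. The second part of Theorem \ref{thm:main} is therefore the following statement.

\begin{theorem}\label{thm:TLK}
For a TDS $(X,T)$, the following conditions are equivalent:
\begin{enumerate}
\item $(X,T)$ has a unique invariant measure $\mu$, and $(X,\mu,T)$ is loosely Kronecker,
\item $\rho_{FK}(x,y)=0$ for all $x,y\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The measure $\mu$ is ergodic and $\Gen(\mu)=X$ by (G2), so Theorem \ref{thm:LK} applies.

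(2)$\Rightarrow$(1). Take any ergodic invariant measure $\mu$. It is loosely Kronecker by Theorem \ref{thm:LK}. Let $x\in\Gen(\mu)$ and $y\in X$, and let $g$ be a continuous function with modulus of continuity $\omega$. Pairing the terms of the two averages by an optimal match, we get
\[
|\Av_ng(x)-\Av_ng(y)|\le\omega(\delta)+2\|g\|_\infty\,\fbar_{n,\delta}(x,y).
\]
Letting $n\to\infty$ and then $\delta\to0$ shows that $y\in\Gen(\mu)$. By (G2), $\mu$ is the only invariant measure.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Appendix}

For completeness we prove Theorem \ref{thm:katok}, including the case of non-invertible maps. The theorem is Katok's, and the strategy of matching the columns of successive Rokhlin towers comes from the classical theory \cite{Kat,ORW}. Nothing below uses Sections \ref{sec:generic}--\ref{sec:TLK}.

\subsection{Necessity of \eqref{eq:K}}
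Let $S(g)=g+\alpha$ be an ergodic rotation of $(G,\nu)$, and let $\phi\colon A'\to A$ be an isomorphism from $S_{A'}$ to $T_A$. For finite words $u,v$, let $\ell(u,v)$ be the least number of insertions and deletions that turn $u$ into $v$. This is a metric. It is subadditive under concatenation, is at most $|u|+|v|$, and equals $2n\fbar_n$ on words of length $n$.

Fix $\cP$. For $g\in A'$ put $W(g)=\cP^r(\phi g)$, where $r$ is the first return time of $\phi g$ to $A$. For $g\notin A'$ let $W(g)$ be the empty word. By Kac's lemma, $c=\int|W|\,d\nu$ is finite and positive. For almost every $g\in A'$, the concatenation
\[
W_n(g)=W(g)W(Sg)\cdots W(S^{n-1}g)
\]
is a $\cP$-name of $\phi g$, and its length is $cn+o(n)$. Writing $E_u=W^{-1}(u)$, we have
\[
\Delta(t):=\int\ell\bigl(W(g),W(g+t)\bigr)\,d\nu(g)\le\sum_u|u|\,\nu\bigl(E_u\triangle(E_u-t)\bigr).
\]
Translation is continuous in $L^1(\nu)$ and $\sum_u|u|\nu(E_u)=c$, so $\Delta(t)\to0$ as $t\to0$.

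By the theorems of Birkhoff and Fubini, almost every pair $(g,h)$ satisfies, for all $m\ge0$,
\begin{gather*}
\limsup_{n\to\infty}\tfrac1n\,\ell\bigl(W_n(g),W_n(S^mh)\bigr)\le\Delta(h+m\alpha-g),\\
\ell\bigl(W_n(h),W_n(S^mh)\bigr)\le|W_m(h)|+|W_m(S^nh)|=o(n).
\end{gather*}
The multiples of $\alpha$ are dense in $G$, so $\ell(W_n(g),W_n(h))=o(n)$. Taking $n=\lfloor N/c\rfloor$, we conclude that $\fbar_N^{\cP}\to0$ almost everywhere on $A\times A$. Applying $T$ to either argument changes $\fbar_N^{\cP}$ by at most $1/N$, and almost every orbit meets $A$. Hence $\fbar_N^{\cP}\to0$ almost everywhere on $X\times X$, and \eqref{eq:K} follows.

\subsection{Sufficiency of \eqref{eq:K}}
Assume that \eqref{eq:K} holds for all $\cP$. An $\fbar_n$-ball of radius $\eps$ contains at most $\binom{n}{\lfloor\eps n\rfloor}^2|\cP|^{\eps n}$ words. By Remark \ref{rem:ball} the entropy of $T$ is therefore zero, and so $T$ is invertible modulo null sets \cite[Chapter 4]{Wal}. If $\mu$ has an atom, the system is a rotation of a finite cyclic group and we are done. We may thus assume that $T$ is an aperiodic Borel automorphism of a standard Borel space. Write $x\prec y$ if $y=T^ix$ for some $i>0$.

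We use Rokhlin's lemma in its strong form \cite{Shi}. Given $N\ge1$, $\eta>0$ and a finite partition, there is a set $C$ independent of that partition such that $C,TC,\ldots,T^{N-1}C$ are disjoint and $N\mu(C)>1-\eta$. The \textbf{columns} of this tower are the sets $\{x,Tx,\ldots,T^{N-1}x\}$ with $x\in C$.

\begin{lemma}\label{lem:tower}
Let $\cQ$ be a finite Borel partition of a set $B$, and let $0<\eps<\mu(B)$. There are a Rokhlin tower with base $C$, a Borel set $D\subset B$ contained in the tower, an integer $n\ge2$ and a Borel map $a\colon D\to\{0,\ldots,n-1\}$ such that
\begin{enumerate}
\item $\mu(B\setminus D)<\eps$ and $0<n\mu(C)\le\mu(B)+\eps$,
\item $a$ is strictly increasing on the points of $D$ in each column,
\item $a(x)$ determines the atom of $\cQ$ containing $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP=\cQ\cup\{X\setminus B\}$. By \eqref{eq:K}, for every large $N$ there is a word $w$ with $\int\fbar_N(w,\cP^N(x))\,d\mu(x)<\eps/2$. Take a tower of height $N$ and measure greater than $1-\eps/2$ whose base $C$ is independent of the partition into names of length $N$. For each name, fix a longest common subsequence with $w$. This matches some points of each column with positions in $w$. By independence, the unmatched points of the tower have measure less than $\eps/2$.

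Number the positions of $w$ that carry a letter of $\cQ$ as $0,\ldots,n-1$, from left to right. Let $D$ be the set of matched points of $B$, and let $a(x)$ be the number of the position matched with $x$. Then (2) and (3) hold, and $\mu(B\setminus D)<\eps$. Integrating the inequality $n/N\le\Av_N\chi_B(x)+\fbar_N(w,\cP^N(x))$ gives $n\mu(C)\le n/N\le\mu(B)+\eps$. Finally, $n/N\ge n\mu(C)\ge\mu(D)>\mu(B)-\eps$ by (2), so $n\ge2$ if $N$ is large.
\end{proof}

\subsubsection*{The construction}
Fix a refining sequence $(\xi_k)$ of finite Borel partitions that separates points. Put $B_0=X$ and $h_0=1$. At stage $k\ge0$, apply Lemma \ref{lem:tower} to $B_k$, with $\eps_k=2^{-k-2}\mu(B_k)/h_k$ and a partition $\cQ_k$ specified below. This gives $D_k$, $n_k$, $a_k$ and a tower, whose base we call $B_{k+1}$. Put $h_{k+1}=h_kn_k$. By (1), $h_{k+1}\mu(B_{k+1})\le h_k\mu(B_k)+2^{-k-2}$, and hence
\begin{equation}\label{eq:base}
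\mu(B_k)\le2/h_k\le2^{1-k}.
\end{equation}

For $x\in X$ set $x_0=x$. As long as $x_k\in D_k$, let $x_{k+1}$ be the base point of the column of $x_k$, and call $a_k(x_k)$ the $k$th \textbf{digit} of $x$. Columns are disjoint orbit segments, so $x\preceq y$ implies $x_k\preceq y_k$ when both are defined.

By (2), for $j\le k$ the point $x_j$ is recovered from $x_k$ and the digits $j,\ldots,k-1$. Only finitely many partial Borel maps $x_k\mapsto x_j$ arise in this way, and they depend only on the earlier stages. We choose $\cQ_k$ so fine that, for every $j\le k$, these digits and the $\cQ_k$-atom of $x_k$ determine the $\xi_k$-atom of $x_j$.

\subsubsection*{The map to an odometer}
The map $x\mapsto x_k$ is piecewise a power of $T$, so it preserves measure on any Borel set on which it is injective. This applies to each of the $h_k$ sets obtained by prescribing the first $k$ digits. Consequently, the points with $x_k\in B_k\setminus D_k$ form a set of measure at most $h_k\eps_k\le2^{-k-2}$. The set $A$ on which all digits are defined thus has $\mu(A)\ge1/2$.

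Let $(G,\nu,S)$ be the odometer on $G=\prod_k\{0,\ldots,n_k-1\}$, which is an ergodic group rotation. Let $\Phi\colon A\to G$ send a point to its sequence of digits. By \eqref{eq:base}, the inequality
\begin{equation}\label{eq:ac}
\mu(\Phi^{-1}E)\le2\nu(E)
\end{equation}
holds for cylinders $E$, and so for all Borel sets. A \textbf{$j$-segment} is a set of all sequences in $G$ with prescribed digits $j,j+1,\ldots$. It consists of $h_j$ consecutive points of an $S$-orbit, and the order of two of them is decided by the last digit in which they differ.

\smallskip
\noindent\emph{Claim.} For $x,y\in A$, we have $x_j=y_j$ if and only if $\Phi(x)$ and $\Phi(y)$ lie in the same $j$-segment. In that case, $x\prec y$ if and only if $\Phi(x)$ precedes $\Phi(y)$.

\smallskip
If $x_j=y_j$, the digits clearly agree from the $j$th on. Conversely, suppose that they agree. For each $k\ge j$, property (3) puts $x_k$ and $y_k$ in the same atom of $\cQ_k$, so $x_j$ and $y_j$ lie in the same atom of $\xi_k$. Hence $x_j=y_j$. For the second assertion, assume $x\ne y$ and let $i$ be the last index with $x_i\ne y_i$. Then $x_i$ and $y_i$ lie in one column. By (2), the $i$th digit is the last in which $x$ and $y$ differ, and $a_i(x_i)<a_i(y_i)$ exactly when $x_i\prec y_i$, that is, when $x\prec y$. This proves the claim.

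\subsubsection*{The isomorphism}
Taking $j=0$ in the claim shows that $\Phi$ is injective. Hence $A'=\Phi(A)$ is a Borel set, and $\nu(A')>0$ by \eqref{eq:ac}.

Let $L_k=\{x\in A:(T_Ax)_k\ne x_k\}$. If $x\prec y$ are points of $A$ with $x_k=y_k$, then $x\prec T_Ax\preceq y$, which forces $x\notin L_k$. So $x\mapsto x_k$ is injective on $L_k$, and $\mu(L_k)\le\mu(B_k)\to0$. Therefore, for almost every $x\in A$, there is $k$ with $(T_Ax)_k=x_k$. By the claim, $\Phi(x)$ precedes $\Phi(T_Ax)$ in a $k$-segment, and no point of $A'$ lies between them. In other words, $\Phi\circ T_A=S_{A'}\circ\Phi$ almost everywhere.

It follows that $\Phi_*\mu_A$ is $S_{A'}$-invariant. By \eqref{eq:ac} it is absolutely continuous with respect to the ergodic measure $\nu_{A'}$, so the two measures are equal. Thus $\Phi$ is an isomorphism from $T_A$ to $S_{A'}$, and $(X,\mu,T)$ is loosely Kronecker. \qed

\end{document}
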